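\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PV}{\mathsf{PV}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\APC}{\mathsf{APC}_2}
\newcommand{\CPLS}{\mathit{CPLS}}
\newcommand{\SUM}{\mathit{SUMMIT}}
\newcommand{\key}{\mathit{key}}
\newcommand{\start}{\mathit{start}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\push}{\mathit{push}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\PNP}{\mathrm{P}^{\mathrm{NP}}}
\newcommand{\BPPNP}{\mathrm{BPP}^{\mathrm{NP}}}
\newcommand{\PSig}{\mathrm{P}^{\Sigma^p_2}}
\newcommand{\fle}{\preccurlyeq}
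\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf Forcing with towers, approximate counting\\ and the second level of bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ko\l odziejczyk and Thapen showed that Je\v r\'abek's theory $\APC(\alpha)$ of approximate counting does not prove the totality of all NP search problems of $\T^2_2(\alpha)$. We settle the converse question. There is a type 2 NP search problem that is provably total in $\APC(\alpha)$ but not in $\T^2_2(\alpha)$, even if all true universal sentences are added. Thus the classes APPROX and CPLS are incomparable, and $\T^2_2(\alpha)$ does not prove the weak pigeonhole principle for $\PNP$ functions.

The proof resembles forcing with partial structures, as developed by M\"uller for $\T^1_2(\alpha)$, but works one quantifier higher. We define a forcing that answers any short adaptive sequence of $\Sigma_2$ questions while it leaves most values of a certain $\PNP$ function undetermined. As a second application we construct an oracle relative to which $\BPPNP$ is not contained in $\PSig$.\\

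\noindent{\bf Keywords:} Forcing, Bounded arithmetic, Approximate counting, NP search problems, Oracle separations
\end{abstract}

\tableofcontents

\section{Introduction}

A bounded arithmetic can be measured by the NP search problems whose totality it proves. For the first two levels of Buss' relativized hierarchy this measure is well understood: $\T^1_2(\alpha)$ corresponds to polynomial local search~\cite{bk}, and $\T^2_2(\alpha)$ corresponds to its coloured version $\CPLS$~\cite{kst}.\footnote{The notions needed for the proofs are defined in Section~\ref{sec:prelim}.} A different source of strength is counting. Je\v r\'abek's theory $\APC(\alpha)$ adds to $\T^1_2(\alpha)$ the surjective weak pigeonhole principle for $\PNP$ functions. It can estimate the sizes of NP sets, and thereby formalizes much of finite combinatorics~\cite{jhash}. Its NP search problems form the class APPROX~\cite{kt}.

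How does approximate counting compare with induction? Buss, Ko\l odziejczyk and Thapen~\cite{bkt} asked whether $\APC(\alpha)$ already accounts for all NP search problems of relativized bounded arithmetic. After results on its fragments \cite{bkt,at}, the answer turned out to be negative~\cite{kt}:

\begin{theorem}[Ko\l odziejczyk, Thapen]\label{thm:kt}
$\CPLS$ is not provably total in $\APC(\alpha)$.
\end{theorem}

This leaves open whether $\APC(\alpha)$ is simply the weaker theory as far as NP search problems are concerned, that is, whether every problem in APPROX reduces to $\CPLS$ (compare \cite[Figure~1]{kt}). The question is about the amount of induction needed for the weak pigeonhole principle. For polynomial time functions this amount is known exactly \cite{riis,mpw}:

\begin{theorem}[Riis; Maciel, Pitassi, Woods]\label{thm:mpw}
The weak pigeonhole principle for polynomial time functions is provable in $\T^2_2(\alpha)$ but not in $\T^1_2(\alpha)$.
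\end{theorem}

The upper bound moves up one level and places $\APC(\alpha)$ inside $\T^3_2(\alpha)$. The lower bound does not move up so easily. The usual method replaces oracle bits by Sipser functions and applies a switching lemma \cite{hastad,bk}. But a random restriction that trivializes NP queries also fixes most values of any given $\PNP$ function, and a counterexample to the weak pigeonhole principle needs many undetermined values. Indeed, Theorem~\ref{thm:kt} is proved by exploiting just this effect, by means of the fixing lemma of~\cite{pt}.

The same obstacle appears in complexity theory. Lautemann's proof \cite{lautemann} that $\mathrm{BPP}\subseteq\Sigma^p_2$ relativizes, and it is optimal among such proofs \cite{stockmeyer}:

\begin{theorem}[Stockmeyer]\label{thm:stock}
Relative to some oracle, $\mathrm{BPP}\not\subseteq\PNP$.
\end{theorem}

One level up we have $\BPPNP\subseteq\Sigma^p_3$. If the NP queries are nonadaptive, then even $\PSig$ suffices, by a result of Chakaravarthy and Roy~\cite{cr}. To our knowledge, no oracle separating $\BPPNP$ from $\PSig$ was known.\footnote{We remember this question as one raised by S.~Aaronson, but have no printed reference for it.}

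The lower bound in Theorem~\ref{thm:mpw} goes back to forcing arguments of Paris and Wilkie~\cite{pw} and Riis~\cite{riis}. Building on \cite{am}, M\"uller~\cite{mueller} isolated what makes such arguments work. The conditions are partial structures that do not verify the principle in question. The forcing has the property that a sentence which can be forced at all can be forced by a \emph{small} extension. His Definability Lemma establishes this for sharply bounded formulas and yields models of $\T^1_2(\alpha)$; further axioms are then obtained by finite density arguments. Recent work has continued at this level, for instance with forcing over $\T^1_2(\alpha)$~\cite{narusevych} and with weaker theories of approximate counting~\cite{klor}.

\paragraph{Results}
We obtain small extensions for sentences with a full bounded universal quantifier. Our main result concerns a search problem $\SUM$, defined in Section~\ref{sec:summit}. As in \cite{mueller}, we state independence for the universal variant $\forall\T^2_2(\alpha)$, which contains all true universal sentences.

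\begin{theorem}\label{thm:main}
The type 2 NP search problem $\SUM$ is provably total in $\APC(\alpha)$ but not in $\forall\T^2_2(\alpha)$. In particular, it is not Turing reducible to $\CPLS$.
\end{theorem}

The underlying bound is exponential: instances of size $n^{O(1)}$ do not reduce to $\CPLS$ by decision trees of depth $n^{1/4}/4$ (Theorem~\ref{thm:quant}). Together with Theorem~\ref{thm:kt} we get:

\begin{corollary}\label{cor:main}
Neither of $\APC(\alpha)$ and $\T^2_2(\alpha)$ proves all $\forall\Sigma^b_1(\alpha)$ consequences of the other. The surjective weak pigeonhole principle for $\PNP$ functions is provable in $\T^3_2(\alpha)$ but not in $\forall\T^2_2(\alpha)$.
\end{corollary}

Of course, $\SUM$ also separates $\T^3_2(\alpha)$ from $\T^2_2(\alpha)$. The content of Theorem~\ref{thm:main} is the stronger fact that counting alone, on top of $\T^1_2(\alpha)$, leads beyond $\T^2_2(\alpha)$. The same forcing gives the analogue of Theorem~\ref{thm:stock}:

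\begin{theorem}\label{thm:bpp}
There is an oracle $A$ such that $\mathrm{BPP}^{\mathrm{NP}^A}\not\subseteq \mathrm{P}^{\Sigma^{p,A}_2}$.
\end{theorem}

The idea is to represent each value of a function by the height of a \emph{tower} of cells. A cell is occupied if it has a key, so the height is computable in $\PNP$; this is a variant of Beigel's function ODD-MAX-BIT~\cite{beigel}. Keys are random. Hence a formula can easily see that a cell is occupied, but it can see that a cell is empty only by guessing its key. Apart from such guesses, a DNF is monotone in the heights, and it can be kept false by keeping towers low. Further, each height is confined to a window at a random position. A DNF that is false at the bottom of all windows and true somewhere inside has guessed the position of a window. There cannot be many successful guesses of either kind, so only a few towers have to be fixed. This is the Core Lemma~\ref{lem:core}.

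We take the language of forcing from \cite{mueller}, in a finite form, but use none of its theorems. The count of successful guesses is an encoding argument in the manner of Razborov's proof~\cite{razborov} of H\aa stad's switching lemma. The only earlier result needed for the lower bounds is the witnessing theorem for $\T^2_2(\alpha)$.

\section{Approximate counting and NP search problems}\label{sec:prelim}

Section~\ref{sec:defs} fixes the theories and Section~\ref{sec:cpls} recalls the witnessing theorem. Section~\ref{sec:summit} defines our search problem and proves the easy half of Theorem~\ref{thm:main}.

\subsection{Definitions and notations}\label{sec:defs}

We write $[n]:=\{0,\ldots,n-1\}$, and refer to \cite{krabook} for background. The language $\PV(\alpha)$ has a symbol for each polynomial time algorithm with oracle $\alpha$. The theory $\T^i_2(\alpha)$ has the usual basic axioms for these symbols and induction for $\Sigma^b_i(\alpha)$-formulas. Its \emph{universal variant} $\forall\T^i_2(\alpha)$ additionally has all universal $\PV(\alpha)$-sentences that hold in the standard model for every oracle.

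By a $\PNP$ function we mean a function computed in polynomial time with queries to a $\Sigma^b_1(\alpha)$-predicate. These functions are definable in $\T^1_2(\alpha)$. The theory $\APC(\alpha)$ is $\T^1_2(\alpha)$ plus the \emph{surjective weak pigeonhole principle}
\[
\forall n{>}0\ \exists v{<}2n\ \forall y{<}n\ \ g(y)\neq v
\]
for all $\PNP$ functions $g$, which may have parameters.

A \emph{type 2 NP search problem} is a polynomially bounded relation between inputs and solutions, decidable in polynomial time with oracle $\alpha$, such that every input has a solution for every oracle. A \emph{many-one reduction} computes an input and an oracle for the second problem and translates solutions back, all in polynomial time with oracle $\alpha$. A \emph{Turing reduction} may do so repeatedly and adaptively.

\subsection{Coloured polynomial local search}\label{sec:cpls}

An instance of $\CPLS$ has \emph{nodes} $(i,w)\in[a]\times[b]$ and \emph{colours} $\gamma\in[c]$. The oracle gives bits $G_i(w,\gamma)$, read as ``node $(i,w)$ has colour $\gamma$'', functions $f_i:[b]\to[b]$ for $i<a-1$, and a function $u:[b]\to[c]$. A solution is one of the following:
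\begin{enumerate}\itemsep=0pt
\item[(C1)] a colour $\gamma$ with $G_0(0,\gamma)=1$;
\item[(C2)] a triple $(i,w,\gamma)$ with $G_{i+1}(f_i(w),\gamma)=1$ and $G_i(w,\gamma)=0$;
\item[(C3)] some $w$ with $G_{a-1}(w,u(w))=0$.
\end{enumerate}

The following is the witnessing theorem of Kraj\'i\v cek, Skelley and Thapen~\cite{kst}. For the present formulation see \cite[Sections 1.3 and 2.1]{kt}.

\begin{theorem}\label{thm:witness}
A type 2 NP search problem is provably total in $\forall\T^2_2(\alpha)$ if and only if it is many-one reducible to $\CPLS$, if and only if it is Turing reducible to $\CPLS$.
\end{theorem}

\subsection{The summit principle}\label{sec:summit}

Given $n>0$, set $H:=4n^{20}$ and $W:=n^{26}$. There are $2n$ \emph{pigeons} $v\in[2n]$ and, disjoint from them, $n$ \emph{holes} $y\in[n]$. We call both \emph{towers} and fix a linear order on the $3n$ towers. A tower $x$ has \emph{cells} $(x,i)$ for $i\in[H]$. Let $k,k',k''$ range over $[W]$, and $i,j,j'$ over $[H]$. The oracle codes, by their bit graphs, functions with values
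\[
\begin{array}{ll}
\key(x,i,k)\in\{0,1\}, & \nxt(v,i,k)\in[W]\ \dot\cup\ ([n]\times[H]\times[W]),\\[0.5ex]
\start(v)\in[W], & \push(v,i,k,j',k'')\in[W].
\end{array}
\]
Codes of values outside the range are read as $0$, so every oracle codes such functions. If $\key(x,i,k)=1$, we call $k$ a \emph{key} of the cell $(x,i)$, and the cell \emph{occupied}.

\begin{definition}
$\SUM$ is the problem to find, given $n$ in binary, a false instance of one of the following statements.
\begin{enumerate}\itemsep=0pt
\item[(S1)] $\start(v)$ is a key of $(v,0)$.
\item[(S2)] If $k$ is a key of $(v,i)$ and $\nxt(v,i,k)=k'$, then $i+1<H$ and $k'$ is a key of $(v,i+1)$.
\item[(S3)] If $k$ is a key of $(v,i)$ and $\nxt(v,i,k)=(y,j,k')$, then $j\equiv v \pmod{2n}$ and $k'$ is a key of $(y,j)$.
\item[(S4)] If $k$ is a key of $(v,i)$, and $\nxt(v,i,k)=(y,j,k')$, and $k''$ is a key of $(y,j')$ with $j'>j$, then $i+1<H$ and $\push(v,i,k,j',k'')$ is a key of $(v,i+1)$.
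\end{enumerate}
\end{definition}

Intuitively, an occupied cell of a pigeon either hands out a key of the cell above, or claims that some hole has its top at $j$. Whoever refutes the claim is given a key of the cell above. A proposed solution is checked by querying at most five function values.

\begin{proposition}\label{prop:upper}
$\APC(\alpha)$ proves that $\SUM$ is total.
\end{proposition}

\begin{proof}
Argue in $\APC(\alpha)$ and assume (S1)--(S4). Let $\tp(x)$ be the largest $i$ such that $(x,i)$ is occupied, or $0$ if there is none. Binary search computes this in $\PNP$, provably in $\T^1_2(\alpha)$. Set $g(y):=\tp(y)\bmod 2n$.

Let $v<2n$ and $i:=\tp(v)$. By (S1), the cell $(v,i)$ has a key $k$. As $i$ is maximal, (S2) implies that $\nxt(v,i,k)$ is a triple $(y,j,k')$. By (S3), $(y,j)$ is occupied and $j\equiv v\pmod{2n}$. By (S4) and the maximality of $i$, no higher cell of $y$ is occupied. Hence $g(y)=v$. So $g$ maps $[n]$ onto $[2n]$, a contradiction.
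\end{proof}

\section{Forcing with towers}

Section~\ref{sec:conditions} defines the forcing and Section~\ref{sec:core} states the Core Lemma. Section~\ref{sec:runs} describes a procedure that tries to force a DNF to be false, and Section~\ref{sec:short} bounds the number of its steps. The Core Lemma follows in Section~\ref{sec:coreproof}. Everything takes place in the standard model. Throughout, $n$ is sufficiently large and
\[
K:=\lfloor n^{1/4}\rfloor,\qquad T:=2K^2,\qquad L:=n^3,\qquad \Lambda:=2n^3,\qquad B:=n^{13}.
\]
Note that $H=n\Lambda^2B$, that $KT<n$ and that $(2K+2)T\le n/4$.

\subsection{Labelings and conditions}\label{sec:conditions}

We cut towers into \emph{layers}. The cell $(y,j)$ of a hole is in layer $\lfloor j/2n\rfloor$. The cell $(v,i)$ of a pigeon is in layer $\lfloor i/(n\Lambda B)\rfloor$, so a pigeon has $\Lambda$ layers. A \emph{target} for $v$ is a cell $(y,j)$ of a hole with $j<2n\Lambda$ and $j\equiv v\pmod{2n}$. There are $n\Lambda$ targets for $v$. We divide each layer of $v$ into $n\Lambda$ \emph{segments} of $B$ consecutive cells, one segment per target. Thus each cell of a pigeon has a segment, a target, and an \emph{offset} in $[B]$, namely its position in its segment.

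A \emph{slot} is a cell or a segment. Every slot has a \emph{range} and a \emph{location}:
\begin{enumerate}\itemsep=0pt
\item[--] a cell has range $[W]$ and is located at itself;
\item[--] a segment has range $[B]$ and is located at its target.
\end{enumerate}
A slot \emph{belongs to} the tower in which it is located. In particular, segments belong to holes. There are $3nH$ cells and $2n^2\Lambda^2$ segments.

\begin{definition}
A \emph{labeling} $\omega$ gives each tower $x$ a \emph{base} $e_x\in[L]$ and each slot $z$ a \emph{value} $k_z$ from its range. These are the \emph{coordinates} of $\omega$. In a \emph{random} labeling they are uniform and independent.

The \emph{level} of a cell $(x,i)$ is its layer minus $e_x$. The layer and the level of a slot are those of its location.
\end{definition}

An \emph{atom} is a pair $\langle z,k\rangle$ of a slot $z$ and an element $k$ of its range. A \emph{term} is a conjunction of atoms and negated atoms, no atom occurring both ways. Its \emph{positive slots} are the slots of its unnegated atoms. A \emph{DNF} is a disjunction of terms, listed in a fixed order, and its \emph{width} is the maximal length of a term. These notions do not depend on $\omega$.

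Now let $\omega$ be given. The atom $\langle z,k\rangle$ is \emph{correct} if $k=k_z$. A \emph{height function} $h$ maps towers to $[H]$. An atom is \emph{true under} $h$ if it is correct and its slot is located at a cell $(x,i)$ with $i\le h(x)$. By the level of a height $i$ for $x$ we mean the level of $(x,i)$.

\begin{definition}
A \emph{piece} assigns heights, of levels in $\{1,\ldots,n\}$, to one or two towers. There are two kinds.
\begin{enumerate}\itemsep=0pt
\item[--] A \emph{single} assigns such a height to a hole.
\item[--] A \emph{pair} assigns such heights $i$ to a pigeon $v$ and $j$ to a hole $y$, where $(y,j)$ is the target of $(v,i)$, and the offset of $(v,i)$ equals the value of its segment.
\end{enumerate}
\end{definition}

For all $v,y$ and $\ell,\ell'\in\{1,\ldots,n\}$ there is exactly one pair that puts $v$ at level $\ell$ and $y$ at level $\ell'$. Indeed, $\ell'$ determines the target, then $\ell$ determines the segment, and its value determines the cell. We call $(v,y,\ell,\ell')$ the \emph{name} of this pair. The name of a single consists of its hole, its level and its height modulo $2n$. Each tower occurs in at most $4n^3$ names. A piece is determined by its name, the bases of its towers and the values of the slots belonging to them.

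\begin{definition}
A \emph{condition} $(p,\ell)$ consists of a set $p$ of pieces on pairwise disjoint sets of towers and a number $\ell\in[n]$. The towers occurring in $p$ are \emph{fixed}. We say $(q,\ell')$ \emph{extends} $(p,\ell)$, and write $(q,\ell')\fle(p,\ell)$, if $p\subseteq q$ and $\ell\le\ell'$ and all heights in $q\setminus p$ have level greater than~$\ell$.

A \emph{completion} of $(p,\ell)$ is a height function that agrees with $p$ and gives every unfixed tower a height of level in $\{\ell+1,\ldots,n\}$. A condition \emph{forces} a Boolean combination of atoms if this is true under all its completions.
\end{definition}

Every condition has completions, and a completion of an extension is a completion of the condition extended. If $(p,\ell)$ leaves some hole unfixed, then any given tower can be fixed by adding at most one piece, say at level $n$.

\subsection{The Core Lemma}\label{sec:core}

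A \emph{question} is a set $\mathcal Q$ of DNFs. It asks whether one of them is false, so it is the propositional form of a $\Sigma_2$-sentence. Say a condition \emph{has room} for a DNF $D$ if it leaves at least $T$ holes unfixed, or if all slots occurring in $D$ belong to holes.

\begin{definition}
A condition \emph{affirms} $\mathcal Q$ if it forces $\neg D$ for some $D\in\mathcal Q$.

It \emph{denies} $\mathcal Q$ if for every $D\in\mathcal Q$ and every extension $(q,\ell)$ that has room for $D$, some $(q',\ell)\fle(q,\ell)$ with $|q'\setminus q|\le T$ forces a term of $D$.
\end{definition}

Both properties are inherited by extensions.

\begin{lemma}[Core Lemma]\label{lem:core}
Let $\mathcal D$ be a set of at most $2^K$ DNFs of width at most $K$. There is a labeling for which we have a strategy as follows. Given at most $K$ questions $\mathcal Q_0,\mathcal Q_1,\ldots\subseteq\mathcal D$, one after the other and chosen adaptively, it produces conditions
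\[
(\emptyset,0)=(p_0,0)\succcurlyeq(p_1,T)\succcurlyeq(p_2,2T)\succcurlyeq\cdots
\]
such that $(p_{r+1},(r+1)T)$ affirms or denies $\mathcal Q_r$, and every $p_r$ fixes at most $n/4$ towers.
\end{lemma}

We fix $\mathcal D$ for the rest of this section.

\subsection{Runs}\label{sec:runs}

A \emph{state} consists of a set $p$ of disjoint pieces, a set of \emph{touched} towers, and a number $m$. With respect to a state we use the following words.
\begin{enumerate}\itemsep=0pt
\item[--] The \emph{exposed} coordinates are the bases of fixed or touched towers, the values of all slots of fixed towers, and the values of the slots of level less than $m$ of touched towers.
\item[--] A slot of a fixed tower is \emph{present} if it is located at or below the height of that tower. A slot of an unfixed tower is \emph{present} if its level is at most $m$, and \emph{pending} if its level is in $\{m+1,\ldots,n\}$.
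\item[--] A term is \emph{dead} if it contains $\neg\langle z,k_z\rangle$ for a present slot $z$ with $k_z$ exposed.
\item[--] A term is \emph{live} if it is not dead, its unnegated atoms are correct, and each of its positive slots is present or pending. It is \emph{low} if it is live and has no pending positive slot.
\end{enumerate}
The state and the exposed coordinates suffice to tell which terms are dead.

To \emph{settle} an unfixed hole is to add the single that gives it the least height of level $m$. To \emph{settle} an unfixed pigeon is to add the pair that puts it and the least unfixed hole at level $m$. A set of towers is settled in increasing order, skipping towers that are already fixed.

\begin{definition}
\emph{Round $r$} for $D\in\mathcal D$ starts with a given $p=p_r$, no touched towers, and $m=rT+1$. It has two phases.

\medskip\noindent\emph{Phase A.} As long as $D$ has a low term, let $t$ be the first one. If $t$ contains no literal $\neg\langle z,k_z\rangle$ with $k_z$ unexposed, the round \emph{fails} at $t$ and stops. Otherwise choose such a literal. The tower of $z$ is unfixed. Choose a piece that contains this tower, is disjoint from the pieces in $p$, and has heights of level greater than $(r+1)T$. Add it to $p$, touch the towers of the positive slots of $t$, and increase $m$ by one. This is an \emph{A-step}, and its \emph{pivot} is the coordinate $k_z$.

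When there is no low term, settle the touched towers and go to Phase B.

\medskip\noindent\emph{Phase B.} As long as $D$ has a live term, let $x$ be the least tower such that some live term has all its pending positive slots in towers $\le x$. Let $t$ be the first such term. Settle the towers of the positive slots of $t$. This is a \emph{B-step}, and its \emph{pivot} is the coordinate $e_x$.

When there is no live term, the round is \emph{complete} and $p_{r+1}:=p$.

\medskip\noindent A round may also be \emph{skipped}, and then $p_{r+1}:=p_r$. A \emph{run} is a sequence of at most $K$ rounds $0,1,\ldots$, starting from $p_0=\emptyset$, with at most $T$ steps in total. All rounds are complete or skipped, except that the last one may fail or be broken off. A run stops at once if it makes a $T$-th step.
\end{definition}

Each step is responsible for at most $2K+2$ fixed towers. So a run fixes at most $n/4$ towers, and there is always a hole available for settling a pigeon. In round $r$ we have $m\le(r+1)T<n$ as long as fewer than $T$ steps have been made.

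The \emph{support} of a term is the set of coordinates consisting of the values of its positive slots and the bases of their towers.

\begin{lemma}\label{lem:basic}
The following hold in every run.
\begin{enumerate}\itemsep=0pt
\item[(a)] In Phase B there is no low term.
\item[(b)] Exposed coordinates stay exposed.
\item[(c)] The pivot of a step is unexposed before the step. After the step, the pivot and the support of its term $t$ are exposed.
\item[(d)] The pivot of an A-step is not in the support of its term.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Phase A ends with no low term. Settling gives towers heights of level $m$, so it makes no new slot present. It also keeps dead terms dead, because an exposed slot of an unfixed tower has level less than $m$ and therefore stays present. Hence settling creates no low term.

(b) Within a round, $m$ and the sets of fixed and touched towers only grow. All touched towers are fixed before the next round starts.

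(c) In an A-step the pivot is unexposed by choice, and its tower becomes fixed. The positive slots of $t$ are present. Those in unfixed towers thus have level at most $m$, and they become exposed since their towers are touched and $m$ is increased. In a B-step, $t$ has a pending positive slot in $x$, by (a) and the minimality of $x$. So $x$ is unfixed, and hence untouched, and $e_x$ is unexposed. Afterwards all towers of positive slots of $t$ are fixed, and $x$ is among them.

(d) Otherwise $t$, being low, would contain both $\langle z,k_z\rangle$ and $\neg\langle z,k_z\rangle$.
\end{proof}

\subsection{Runs are short}\label{sec:short}

\begin{lemma}\label{lem:short}
For a random labeling, with probability at least $1/2$ no run makes $T$ steps.
\end{lemma}

\begin{proof}
The \emph{record} of a run with $T$ steps consists of the following data.
\begin{enumerate}\itemsep=0pt
\item[--] For each $r<K$: either the information that round $r$ is skipped or not reached, or its DNF and its numbers of A-steps and B-steps.
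\item[--] For each step: which coordinate is its pivot (but not the value of this coordinate) and, for an A-step, the name of the chosen piece.
\end{enumerate}
Fix a record, and let $\xi_1,\ldots,\xi_T$ be its pivots. By Lemma~\ref{lem:basic} they are pairwise distinct. Let $\omega_s$ be the restriction of the labeling $\omega$ to the coordinates other than $\xi_s,\ldots,\xi_T$. So $\omega_{s+1}$ adds to $\omega_s$ the value of $\xi_s$.

\medskip
\noindent\emph{Claim.} For each $s$ there is a set $S_s$, depending only on the record and $\omega_s$, such that $\xi_s$ has its value in $S_s$ whenever $\omega$ has a run with this record. It has at most $K$ elements if step $s$ is an A-step, and at most $n$ elements if it is a B-step.

\medskip
\noindent\emph{Proof of the Claim:} Assume $\omega$ has such a run. We describe how to compute, by recursion on $s$, the state before step $s$ and the set $S_s$ from $\omega_s$. For other $\omega$ we use the same computation, and set $S_s:=\emptyset$ if it breaks down.

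Before the first step nothing is fixed or touched, and the record gives $m$. Suppose we know the state before step $s$. By Lemma~\ref{lem:basic}~(b) and (c), none of $\xi_s,\ldots,\xi_T$ is exposed in this state. So we know which terms are dead. Call a term \emph{clean} if its support avoids $\xi_{s+1},\ldots,\xi_T$. For the same reason, the term $t$ of step $s$ is clean.

Suppose step $s$ is an A-step with pivot $\xi_s=k_z$. For a clean term without $\xi_s$ in its support, $\omega_s$ tells whether it is low. By Lemma~\ref{lem:basic}~(d), $t$ is such a term, and so it is the first such term that is low. Thus we find $t$. Set
\[
S_s:=\{k\mid t\text{ contains }\neg\langle z,k\rangle\}.
\]

Suppose step $s$ is a B-step with pivot $\xi_s=e_x$. Call a clean term a \emph{candidate} if it is not dead, its unnegated atoms are correct, its positive slots in towers $>x$ are present, and those in towers $<x$ are present or pending. This does not refer to $e_x$, so $\omega_s$ tells which terms are candidates. Every candidate has a positive slot in $x$ of level greater than $m$. Otherwise it would be live with all its pending positive slots in towers $<x$, contrary to Lemma~\ref{lem:basic}~(a) or to the minimality of $x$. For each candidate take the highest layer of a positive slot in $x$, and let $\theta$ be the minimum of these layers. Then $\theta>e_x+m$. Since $t$ is a candidate and is live, also $\theta\le e_x+n$. So we can set
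\[
S_s:=\{\theta-n,\ldots,\theta-1\}.
\]
Once $e_x$ is given, we find $t$ as the first clean term that is live and has all its pending positive slots in towers $\le x$.

In both cases $\omega_{s+1}$ determines $t$. To reach the state before step $s+1$ we have to add the named piece, touch or settle towers, and possibly pass to another phase or round as told by the record. This reads only coordinates that are exposed before step $s+1$, and these are available in $\omega_{s+1}$.\hfill$\dashv$
\medskip

Sample $\omega_1$ first, and then $\xi_1,\ldots,\xi_T$ in this order. By the Claim, the probability of a run with the given record is at most a product with one factor per step. The factor is $n/L$ if the pivot is a base, $K/W$ if it is the value of a cell, and $K/B$ if it is the value of a segment. Summing this factor over all choices of a pivot and a name gives at most
\[
3n\cdot\frac nL+4n^3\cdot\Big(3nH\cdot\frac KW+2n^2\Lambda^2\cdot\frac KB\Big)
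=\frac3n+\frac{80K}{n^2}\le\frac12 .
\]
Summing over all records, the probability of a run with $T$ steps is therefore at most
\[
\big((2^K+1)(T+1)^2\big)^K\cdot 2^{-T}=2^{-K^2+O(K\log K)}\le 1/2.\qedhere
\]
\end{proof}

\subsection{Proof of the Core Lemma}\label{sec:coreproof}

Choose a labeling for which every run makes fewer than $T$ steps. The strategy maintains a run, so its conditions fix at most $n/4$ towers. Suppose rounds $0,\ldots,r-1$ have produced $p_r$, and the question $\mathcal Q_r$ is asked. There are two cases.

\medskip
\noindent\emph{Case 1. The run can be continued by a complete round $r$ for some $D\in\mathcal Q_r$.} Continue it in this way. All pieces added have levels greater than $rT$, so $(p_{r+1},(r+1)T)$ extends $(p_r,rT)$. We claim that it forces $\neg D$.

Suppose a term $t$ of $D$ is true under a completion, and consider the last state of the round. The unnegated atoms of $t$ are correct, and their slots are present or pending. All exposed slots belong to fixed towers, so if $t$ were dead, one of its negated atoms would be false under the completion. Hence $t$ is live. But a complete round ends with no live term.

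\medskip
\noindent\emph{Case 2. Otherwise.} Skip the round. We claim that $(p_r,(r+1)T)$ denies $\mathcal Q_r$. Let $D\in\mathcal Q_r$, and let $(q,\ell)$ be an extension that has room for $D$.

Carry out Phase A of round $r$ for $D$, taking all pieces from $q$. More precisely, when a piece containing a tower $x$ has to be chosen, choose the piece of $q$ that contains $x$. If there is none, first add one to $q$, at level $n$. If $x$ is a hole, a single will do. If $x$ is a pigeon, we need a hole unfixed in $q$. There is one, because $q$ has room for $D$ and each step uses up at most one hole. The current $p$ stays a subset of $q$. The chosen piece is not in $p$, so it is disjoint from the pieces in $p$ and has levels greater than $(r+1)T$, as required. Let $q'$ be the final value of $q$. Then $(q',\ell)\fle(q,\ell)$ and $|q'\setminus q|\le T$.

Since runs make fewer than $T$ steps, Phase A stops. If it stopped for lack of a low term, then Phase B would follow and would stop too, giving a complete round. This is excluded in the present case. So the round fails at a low term $t$.

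Let $h$ be a completion of $(q',\ell)$. It agrees with the current $p$, and gives all other towers heights of level greater than $(r+1)T\ge m$. So every present slot is located at or below the height of its tower, and the unnegated atoms of $t$ are true under $h$. Consider a literal $\neg\langle z,k\rangle$ of $t$. If $k\ne k_z$, it is true. If $k=k_z$, then $k_z$ is exposed, since the round fails at $t$. As $t$ is not dead, $z$ is not present. Exposed slots of unfixed towers are present, so $z$ belongs to a fixed tower and is located above its height. Again the literal is true. Hence $(q',\ell)$ forces $t$.\qed

\section{Separations}

Section~\ref{sec:partial} reads height functions as partial oracles for $\SUM$. These play the part of the partial structures in \cite{mueller}: they never verify a solution, and any query can be answered by a small extension. Sections~\ref{sec:mainproof} and~\ref{sec:bppproof} then derive the two theorems from the Core Lemma.

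\subsection{Partial oracles}\label{sec:partial}

A \emph{query} asks for one value of $\key,\start,\nxt$ or $\push$. Write $[x,i,k]$ for the atom $\langle(x,i),k\rangle$. Write $[v,i]^*$ for the atom $\langle z,o\rangle$, where $z$ is the segment and $o$ the offset of the cell $(v,i)$. The following table gives each query a list of \emph{cases}, which are terms, and an answer for each case. In it, $(y,j)$ is the target of $(v,i)$, and $k'$ ranges over $[W]$. Cases that mention a cell $(v,H)$ are omitted.
\[
\begin{array}{l|l|l}
\text{query}&\text{cases}&\text{answer}\\\hline
\key(x,i,k)&[x,i,k]&1\\
&\neg[x,i,k]&0\\\hline
\start(v)&[v,0,k']&k'\\\hline
\nxt(v,i,k)&\neg[v,i,k]&0\\
&[v,i,k]\wedge[v,i]^*\wedge[y,j,k']&(y,j,k')\\
&[v,i,k]\wedge\neg[v,i]^*\wedge[v,i+1,k']&k'\\\hline
\push(v,i,k,j',k''),\ j'\le j&\text{the empty term}&0\\\hline
\push(v,i,k,j',k''),\ j'>j&\text{each of }\neg[v,i,k],\ \neg[v,i]^*,\ \neg[y,j',k'']&0\\
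&[v,i,k]\wedge[v,i]^*\wedge[y,j',k'']\wedge[v,i+1,k']&k'
\end{array}
\]
Fix a labeling and a height function $h$. Cases of one query that are true under $h$ have the same answer. Let $\alpha_h$ be the partial oracle that gives this answer, and is undefined if no case is true.

\begin{lemma}\label{lem:partial}\
\begin{enumerate}\itemsep=0pt
\item[(a)] Let $h$ be a completion of a condition. If $\alpha_h$ answers all queries made to check a proposed solution of $\SUM$, then the check rejects.
\item[(b)] For every query there are at most two towers such that every condition fixing them forces one of its cases.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We go through the four statements. If $\start(v)$ is answered by $k'$, then $[v,0,k']$ is true, which gives (S1). For the others, $\key(v,i,k)$ is answered by $1$, so $[v,i,k]$ is true. Then $i+1<H$, because $h(v)$ is in a layer at most $L-1+n<\Lambda-1$. An answer $k'$ to $\nxt(v,i,k)$ now comes from the third line for $\nxt$, so $[v,i+1,k']$ is true. This gives (S2). An answer $(y,j,k')$ comes from the second line. So $(y,j)$ is a target for $v$, and $[v,i]^*$ and $[y,j,k']$ are true. This gives (S3). If in addition $[y,j',k'']$ is true and $j'>j$, then the answer $k'$ to $\push(v,i,k,j',k'')$ comes from the last line. So $[v,i+1,k']$ is true, which gives (S4).

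(b) For $\key(x,i,k)$ take $x$, and for $\start(v)$ take $v$. For $\nxt$ and $\push$ take $v$ and the hole $y$ of the target $(y,j)$ of $(v,i)$. All slots in the cases belong to these towers, so it suffices to find a true case under one completion $h$. This is clear for $\key$ and $\start$, and whenever a case with answer $0$ in the table applies.

For $\nxt$ we can thus assume that $[v,i,k]$ is true, so $i\le h(v)$. If $[v,i]^*$ is true, then $j\le h(y)$, and the second line applies with the correct $k'$. Otherwise $i\ne h(v)$, since $v$ is fixed by a pair and therefore $[v,h(v)]^*$ is true. So $i+1\le h(v)$, and the third line applies with the correct $k'$.

For $\push$ we can assume that $j'>j$ and that $[v,i,k]$, $[v,i]^*$ and $[y,j',k'']$ are true. Then $h(y)>j$. If $i$ were $h(v)$, the pair fixing $v$ would give $y$ the height $j$. So $i+1\le h(v)$, and the last line applies with the correct $k'$.
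\end{proof}

Let $\tau$ be a decision tree of depth at most $d$ that makes such queries, and let $o$ be a possible output. Take a branch of $\tau$ with output $o$, choose for each query on it a case with the answer given on the branch, and form the conjunction. Let $D(\tau,o)$ be the disjunction of all terms obtained in this way, contradictory conjunctions being dropped. It has width at most $4d$ and does not depend on the labeling. A condition \emph{decides $\tau$ with output $o$} if it forces a term of $D(\tau,o)$. Then $\tau$ outputs $o$ on $\alpha_h$ for all completions $h$. By Lemma~\ref{lem:partial}~(b), a condition that leaves $2d$ holes unfixed can be extended to decide $\tau$ by adding at most $2d$ pieces.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

A \emph{depth $d$ reduction} of $\SUM$ on $n$ to $\CPLS$ consists of decision trees of depth at most $d$ of two kinds. The first compute the values $G_i(w,\gamma)$, $f_i(w)$, $u(w)$ of an instance of $\CPLS$ with $a=b=c=2^d$. The second are one tree for each possible solution of that instance. For every total oracle on which it is a solution, this tree has to output a solution of $\SUM$.

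\begin{theorem}\label{thm:quant}
For sufficiently large $n$ and $1\le d\le n^{1/4}/4$, there is no depth $d$ reduction of $\SUM$ on $n$ to $\CPLS$.
\end{theorem}

\begin{proof}
Assume there is one. We identify the values of the $\CPLS$ instance with the trees computing them. The DNF
\[
\textstyle D_{i,w}:=\bigvee_{\gamma<c}D\big(G_i(w,\gamma),1\big)
\]
says that the node $(i,w)$ has a colour. There are $2^{2d}\le2^K$ such DNFs, of width at most $4d\le K$. Apply the Core Lemma to them. We use the questions
\[
\mathcal C_0:=\{D_{0,0}\},\qquad \mathcal C_i:=\{D_{i,w}\mid w<b\}\quad\text{for }0<i<a.
\]
Ask $\mathcal C_0$ and $\mathcal C_{a-1}$. If the first is affirmed and the second denied, use binary search to find $i$ such that $\mathcal C_i$ is affirmed and $\mathcal C_{i+1}$ is denied. These are at most $d+2\le K$ questions.

The resulting condition fixes at most $n/4$ towers. Below we add $T+O(d)$ further pieces, so at least $n/2\ge T$ holes stay unfixed and there is always room. We first extend the condition so that it decides all values involved in some solution of $\CPLS$.
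\begin{enumerate}\itemsep=0pt
\item[--] Suppose $\mathcal C_0$ is denied. Extend to force a term of $D_{0,0}$. This decides some $G_0(0,\gamma)$ with output $1$, a solution of type (C1).
\item[--] Suppose $\mathcal C_{a-1}$ is affirmed, say $\neg D_{a-1,w}$ is forced. Extend to decide $u(w)$ and then $G_{a-1}(w,u(w))$. The latter output cannot be $1$, since no condition forces both $D_{a-1,w}$ and its negation. This is a solution of type (C3).
\item[--] Suppose $\neg D_{i,w}$ is forced and $\mathcal C_{i+1}$ is denied. Extend to decide $f_i(w)$, say with output $w'$. Extend to force a term of $D_{i+1,w'}$, which decides some $G_{i+1}(w',\gamma)$ with output $1$. Extend to decide $G_i(w,\gamma)$. As before its output is $0$. This is a solution of type (C2).
\end{enumerate}
Next decide the tree of the second kind for this solution, and finally decide the queries that check its output.

Let $h$ be a completion of the condition reached, and extend $\alpha_h$ arbitrarily to a total oracle. On this oracle our solution of $\CPLS$ is indeed a solution, so the check accepts. But all queries of the check are answered by $\alpha_h$. This contradicts Lemma~\ref{lem:partial}~(a).
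\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Provability is Proposition~\ref{prop:upper}. By Theorem~\ref{thm:witness} it remains to rule out a many-one reduction of $\SUM$ to $\CPLS$. Assume there is one, fix $n$, and set all oracle bits to $0$ that do not code the four functions for $n$. Each other bit is determined by one query. So all computations of the reduction are decision trees of depth $(\log n)^{O(1)}$, and the parameters $a,b,c$ have length $(\log n)^{O(1)}$. We can pad the parameters to a common value $2^d$ independent of the oracle: add unused colours, add nodes that have all colours and are not pointed to by old nodes, and repeat the nodes $(a-1,w)$ with the identity for $f_i$. This gives a depth $d$ reduction with $d\le(\log n)^{O(1)}$, contrary to Theorem~\ref{thm:quant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first statement follows from Theorems~\ref{thm:kt} and~\ref{thm:main}, as $\T^2_2(\alpha)$ proves that $\CPLS$ is total. For the second, provability in $\T^3_2(\alpha)$ is the relativized upper bound of \cite{mpw}. If $\forall\T^2_2(\alpha)$ proved the principle, it would contain $\APC(\alpha)$, contrary to Theorem~\ref{thm:main}.
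\end{proof}

\subsection{Proof of Theorem~\ref{thm:bpp}}\label{sec:bppproof}

Here only the cells of holes matter. For a length $N$ let $n:=2^N$. Code the tuples $(N,y,j,k)$ with $y<n$, $j<H$ and $k<W$ by strings of length $\Theta(N)$, and call them the \emph{strings for $N$}. Given an oracle $A$, let $\tp_N(y)$ be the largest $j$ such that $(N,y,j,k)\in A$ for some $k$, or $0$ if there is none. Define
\[
X^A:=\big\{1^N\mid \tp_N(y)\text{ is odd for more than half of all }y<2^N\big\}.
\]
We construct $A$ so that, for every $N$, at least $3/4$ of the numbers $\tp_N(y)$ have the same parity. Then $X^A\in\mathrm{BPP}^{\mathrm{NP}^A}$: pick $y$ at random, find $\tp_N(y)$ by binary search, and accept if it is odd.

Enumerate all pairs of a clocked polynomial time oracle machine $M$ and a predicate $\exists\beta\forall\eta\,R^A(\zeta,\beta,\eta)$ to answer its queries $\zeta$. Here $R$ is a clocked polynomial time oracle machine, and the strings $\beta,\eta$ have polynomial length. Every language in $\mathrm P^{\Sigma_2^{p,A}}$ is decided by such a pair. We start with $A=\emptyset$ and spend one stage on each pair. At each stage finitely many strings are frozen, and their membership in $A$ is never changed again.

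Consider a stage. There is a polynomial $\pi$ such that, on input $1^N$, the number of queries of $M$, the lengths of $\zeta$ and $\beta$, and the running time of $R$ are at most $\pi(N)$. Choose $N$ so large that no string for $N$ is frozen, the Core Lemma applies to $n=2^N$, and $2\pi(N)+2\le K$. Only strings for $N$ are added to $A$ at this stage.

Identify the statement $(N,y,j,k)\in A$ with the atom $[y,j,k]$. For fixed $\zeta$ and $\beta$, the rejecting computation paths of $R$, over all $\eta$, express $\exists\eta\,\neg R^A(\zeta,\beta,\eta)$ by a DNF $D_{\zeta,\beta}$ of width at most $\pi(N)$. There are at most $2^{2\pi(N)+2}$ of these DNFs, and we apply the Core Lemma to them. Run $M$ on $1^N$. When it queries $\zeta$, ask the question $\{D_{\zeta,\beta}\mid\beta\}$. Reply ``yes'' if the strategy affirms it and ``no'' if the strategy denies it.

When $M$ halts, the condition $(p,\ell)$ fixes at most $n/4$ holes. Extend it to $(q,\ell)$ by fixing every other hole with a single at level $n$. Choose all these heights odd if $M$ rejects, and even if $M$ accepts. Let $h$ be a completion of $(q,\ell)$, and put $(N,y,j,k)$ into $A$ if and only if $[y,j,k]$ is true under $h$. Then $\tp_N(y)=h(y)$ for all holes $y$. So at least $3/4$ of these numbers have the chosen parity, and the output of $M$ is wrong for $X^A$.

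It remains to see that our replies are the true ones. If $\zeta$ got ``yes'', then some $D_{\zeta,\beta}$ is false under $h$, as required. If $\zeta$ got ``no'', consider any $\beta$. The condition $(q,\ell)$ has room for $D_{\zeta,\beta}$, because all slots in this DNF belong to holes. So an extension forces a term of $D_{\zeta,\beta}$. Since $q$ already fixes all holes, this term is true under $h$. Hence $\exists\eta\,\neg R^A(\zeta,\beta,\eta)$ holds for every $\beta$, as required.

End the stage by freezing all strings for $N$ and all strings of length at most $\pi(N)$. For a length $N$ that is not used at any stage, all $\tp_N(y)$ are $0$, so the promise holds there too.\qed

\begin{remark}\label{rem:avoid}
The same argument applies to range avoidance. Suppose $M$ outputs some $v<2n$. Fix one more hole by a single whose height is congruent to $v$ modulo $2n$, and the remaining holes arbitrarily. Then $v$ is in the range of the $\PNP$ function $y\mapsto\tp_N(y)\bmod 2n$. So, relative to an oracle, no polynomial time algorithm with $\Sigma^p_2$ queries finds a non-value of a given $\PNP$ function from $[n]$ to $[2n]$.
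\end{remark}

\section{Discussion}

The Core Lemma is not a switching lemma. It does not turn DNFs into shallow decision trees, and it does not decide questions with respect to a fixed set of completions. Each round raises the level, and so gives up the completions in which an unfixed tower is very low. This is what protects a denial from later affirmations. It also supplies the layer in which towers can be settled, in accordance with (S1)--(S4), without any new positive evidence appearing. The price is paid in levels, of which there are many, and only a few towers are ever fixed.

The adaptivity of the $\PNP$ function is essential. We need the bases to range over more values than there are towers, so a height carries $\Omega(\log n)$ bits and is found by as many adaptive NP queries. By the result of~\cite{cr} quoted in the Introduction, nonadaptive queries could not give Theorem~\ref{thm:bpp}.

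All our results are relativized, and they concern one level. We expect that replacing the bits of $\key$ by Sipser functions gives the corresponding separations higher up, but we have not proved this. Also, $\SUM$ is designed for the proof, and Theorem~\ref{thm:main} says nothing about any of the familiar combinatorial problems in APPROX. Finally, Heller~\cite{heller} strengthened Theorem~\ref{thm:stock} to an oracle with $\mathrm{BPP}=\mathrm{EXP}^{\mathrm{NP}}$. We leave open whether forcing with towers gives an oracle with $\BPPNP=\mathrm{EXP}^{\Sigma^p_2}$.

\end{document}
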